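\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ac}{ac}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\title{Flipping Non-Crossing Spanning Trees in One Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F_n$ be the graph of non-crossing spanning trees on $n$ points in convex position, where two trees are adjacent if they differ in one edge. Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber proved that $\frac{14}{9}n-O(1)\le\diam(\F_n)\le\frac53n-3$. We give a short, self-contained proof of both bounds.

For the upper bound, we bend every tree edge into a path with two legs. After shortening at most $\frac23(n-3)$ legs, we reach the target tree in one sweep of at most $n-1$ flips. This gives exactly $\frac53n-3$ and needs no conflict graph. For the lower bound, we apply a pared-down form of the original blow-up argument to an explicit set of eighteen chords.
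\end{abstract}

\section{Introduction}

In a reconfiguration problem, one object is to be turned into another by small steps. The objects and steps form a \emph{flip graph}, whose diameter is the number of steps needed in the worst case. A much-studied geometric example is that of non-crossing spanning trees.

Let $P$ be a set of $n$ points in convex position. By a \emph{tree on $P$} we mean a spanning tree whose edges are pairwise non-crossing segments. A \emph{flip} exchanges one edge for another so that the result is again a tree on $P$. The flip graph depends only on $n$. We denote it by $\F_n$, and the distance between two trees in it by $\dist(T,T')$.

Avis and Fukuda~\cite{AF} proved $\diam(\F_n)\le 2n-4$ in 1996, and Hernando et al.~\cite{HHMMN} proved $\diam(\F_n)\ge\lfloor\frac32n\rfloor-5$ in 1999. More than twenty years later, the upper bound was lowered to $2n-\Omega(\log n)$~\cite{ABB}, to $2n-\Omega(\sqrt n)$~\cite{BGNP}, and to about $1.95n$~\cite{BMPW}. Bousquet et al.~\cite{BGNP} conjectured that $\frac32n$ flips always suffice. Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} then improved both bounds and refuted this conjecture.

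\begin{theorem}[\cite{BKUV}]\label{thm:upper}
For every $n\ge3$, we have $\diam(\F_n)\le\frac53n-3$.
\end{theorem}

\begin{theorem}[\cite{BKUV}]\label{thm:lower}
There is a constant $c$ such that $\diam(\F_n)\ge\frac{14}{9}n-c$ for every $n\ge1$.
\end{theorem}

\paragraph{Our contributions.}
We prove both theorems from first principles. The main contribution is a new proof of Theorem~\ref{thm:upper}, in which the order of the flips is found by sorting the edges of the target tree. Our proof of Theorem~\ref{thm:lower}, with $c=126$, keeps the mechanism of~\cite{BKUV} and removes the machinery around it.

\paragraph{Organization of the paper.}
Section~\ref{sec:outline} sketches the proofs and compares them with the original ones. Section~\ref{sec:main} derives each theorem from one proposition, and Section~\ref{sec:proofs} proves the two propositions. Section~\ref{sec:refine}, which the main theorems do not need, recovers two finer statements of~\cite{BKUV}. Section~\ref{sec:discussion} discusses what remains open.

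\subsection{Related Work}

\paragraph{Conflict graphs.}
The closest work is~\cite{BKUV}, where both bounds come from acyclic subsets of a \emph{conflict graph}. We take from it the matching of edges to gaps between consecutive points, the plan of saving flips on one of three classes, the blow-up argument, and the use of a $9$-cycle of mutual conflicts. Parking edges on the boundary appears already in~\cite{ABB}. Bjerkevik et al.~\cite{BDKUV} have since used conflict graphs to prove that computing the flip distance is NP-hard, and to raise the lower bound to $\frac{11}{7}n-o(n)$. We do not reprove these results. Theorem~\ref{thm:upper} is still the best known upper bound~\cite{ADKRV}.

\paragraph{Restricted flips.}
Aichholzer, Dorfer, and Vogtenhuber~\cite{ADV} extend the proof in~\cite{BKUV} to flips that exchange non-crossing edges. For flips that exchange adjacent edges, they obtain $\frac74(n-1)$ from four classes of edge pairs, defined by left and right directions. Both~\cite{ADV} and~\cite{BDKUV} build on the lemmas of~\cite{BKUV}, and we know of no earlier proof of the two theorems that avoids them.

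\paragraph{Quadrangulations.}
Trees on $P$ are well known to correspond to quadrangulations of a $2n$-gon, with each tree edge a diagonal of one quadrilateral; see, e.g.,~\cite{Apo,Cha}. Our wedges are halves of these quadrilaterals. Lemma~\ref{lem:wedges} is thus a variant of that correspondence and of the gap--edge bijection of~\cite{BKUV}.

\section{Outline of Our Approach}\label{sec:outline}

We place $n-1$ auxiliary points, the \emph{gaps}, between consecutive points of $P$, and reroute each tree edge through a gap of its own. The edge becomes a \emph{wedge} with two \emph{legs}. A family of wedges describes a tree as soon as no two legs cross, so crossings are all we have to check.

With a suitable labeling, the initial tree has at most $n-3$ legs that can cross anything. Each of them ends to the left of, inside, or to the right of the interval spanned by the target wedge at its gap. We keep the most frequent type and shorten the other legs, at one flip each. Then we insert the target wedges one by one, sorted by an endpoint.

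The proof in~\cite{BKUV} classifies \emph{pairs of edges} instead of single legs. Its three classes contain only the pairs in which both edges have exactly one endpoint next to the gap. Each class is shown to be acyclic in a conflict graph with three kinds of arcs, in one case by an extremal argument about curves in the plane. All other pairs are paid for by a separate count in the nesting forests of both trees. The constant $-3$ then requires a second analysis, which splits the trees along common edges. Our three types apply to every leg, whatever the shape of the target wedge, and so none of these steps is needed.

For the lower bound, we start from red and blue chords and replace each chord by a large fan. Starting from chords rather than trees removes the pairing of edges and the three kinds of conflict. Allowing fans of different sizes removes the monotonicity lemma of~\cite{BKUV}, which rests on a result of~\cite{ABB}. The example is verified by checking six crossings.

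\section{Wedges, Patterns, and the Diameter of $\F_n$}\label{sec:main}

Place the points of $P$ on a circle and label them $1,\dots,n$ in circular order. For $1\le i<n$, put a point labeled $i+\frac12$ on the arc between $i$ and $i+1$, and call it a \emph{gap}. Two chords cross exactly when their four endpoints are distinct and alternate. In particular, \emph{if two chords cross, then each has an endpoint whose label lies strictly between the labels of the other's endpoints.}

A \emph{wedge} at a gap $g$ is a path $l,g,r$ with $l,r\in P$ and $l<g<r$. Its \emph{legs} are the chords $gl$ and $gr$, its \emph{base} is the chord $lr$, and its \emph{span} is the open interval $(l,r)$. A leg $gx$ is \emph{short} if $|x-g|=\frac12$, and \emph{long} otherwise. Short legs cross nothing. A \emph{wedge system} consists of one wedge at each gap, such that no two legs cross.

\begin{lemma}\label{lem:wedges}
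The $n-1$ bases of a wedge system form a tree on $P$, and every tree on $P$ arises in this way.
\end{lemma}

\begin{proof}
The legs form a non-crossing graph with $2n-1$ vertices and $2n-2$ edges. A cycle in this graph would visit its vertices in circular order. Its smallest and largest vertex would be adjacent, so one of them would be a gap. This is impossible, since a gap has just two neighbors, one smaller and one larger. Hence the legs form a tree, and suppressing the gaps shows that the bases form a spanning tree of $P$. If two bases crossed, their wedges would be vertex-disjoint paths in the disk with alternating ends, and two legs would cross.

Conversely, the edges of a tree $T$ cut the disk into $n$ convex cells, and $P$ cuts the circle into $n$ arcs. As $T$ has no cycle, each cell contains an arc, and hence exactly one. Root the dual tree of the cells at the cell whose arc joins $n$ and $1$. Every other cell contains one gap $g$ and is separated from its parent by an edge $lr$ of $T$, where $l<r$. Each edge of $T$ occurs once in this way. Since $lr$ separates $g$ from the root arc, we have $l<g<r$. The wedges $l,g,r$ lie in different cells, so their legs do not cross.
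\end{proof}

Consequently, \emph{if two wedge systems differ in one wedge, then their trees differ by one flip.}

\begin{lemma}\label{lem:count}
For $n\ge2$, a wedge system of a tree $T$ has at most $n-2$ long legs. If $1n\notin T$, it has at most $n-3$.
\end{lemma}

\begin{proof}
Charge a long leg $gx$ to the first point that it passes, namely $g+\frac12$ if $x>g$ and $g-\frac12$ if $x<g$. No point $v$ is charged twice, because a long leg going right from $v-\frac12$ would cross a long leg going left from $v+\frac12$. Every charged point lies in a span, so $1$ and $n$ are not charged. Neither is the largest neighbor $w$ of $1$ in $T$, since an edge $lr$ with $l<w<r$ would have $l>1$ and cross $1w$. If $1n\notin T$, then $1,w,n$ are distinct.
\end{proof}

\subsection{Upper Bound on the Flip Distance via a Sweep}

Fix a target wedge system $\W'$, and let $I_g=(l_g,r_g)$ be the span of its wedge at $g$. A leg $gx$ of any wedge system has \emph{type}
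\[
\text{\emph{left} if } x\le l_g,\qquad
\text{\emph{middle} if } l_g<x<r_g,\qquad
\text{\emph{right} if } r_g\le x .
\]

\begin{proposition}\label{prop:sweep}
Let $\W$ be a wedge system whose long legs all have the same type. Then the wedges of $\W$ can be replaced by those of $\W'$, one gap after another, so that every intermediate family is a wedge system.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $T,T'$ be trees on $P$. Since $T$ misses some boundary edge of the convex hull, we can label $P$ so that $1n\notin T$. Take wedge systems $\W$ and $\W'$ of $T$ and $T'$. Keep the long legs of $\W$ of a most frequent type, and replace each other long leg by the short leg on the same side of its gap. This creates no crossing, and by Lemma~\ref{lem:count} it takes at most $\frac23(n-3)$ flips. Proposition~\ref{prop:sweep} now leads to $T'$ with at most one flip per gap. Hence
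\[
\dist(T,T')\le\tfrac23(n-3)+(n-1)=\tfrac53n-3.\qedhere
\]
\end{proof}

\subsection{Lower Bound on the Flip Distance via a Pattern}

A \emph{pattern} consists of $m\ge1$ \emph{sites} and $q$ \emph{hubs}, all distinct points on a circle. Each site is joined to one hub by a red chord and to another hub by a blue chord, and no two chords of the same color cross. The \emph{conflict graph} of the pattern has the sites as vertices, with an arc $g\to h$ if the red chord of $g$ crosses the blue chord of $h$. It has no loops.

\begin{proposition}\label{prop:blowup}
Suppose that at least $f$ sites are needed to meet all directed cycles in the conflict graph of a pattern. Let $n\ge m+q$ and $k=\lfloor(n-q)/m\rfloor$. Then
\[
\diam(\F_n)\ge n+f(k-2m)-2q.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Label $21$ points on a circle by $\mathbb Z_{21}$, in order. The nine points congruent to $1$, $3$, or $6$ modulo $7$ are sites, and the other twelve are hubs. The triples (site, red hub, blue hub) are
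\[
(3,5,9),\qquad(8,12,4),\qquad(13,7,11)
\]
and their translates by $7$ and $14$. Up to these translations, the red chords are $\{0,6\}$, $\{1,5\}$, $\{3,5\}$, and the blue chords are $\{3,9\}$, $\{4,8\}$, $\{4,6\}$. In each color, the three chords are nested and stay within seven consecutive points. Hence no two chords of the same color cross.

In each of the six entries below, the two chords cross.
\[
\begin{array}{c|c|c}
g,\ h&\text{red of }g,\ \text{blue of }h&\text{red of }h,\ \text{blue of }g\\\hline
3,\ 8&\{3,5\},\ \{4,8\}&\{8,12\},\ \{3,9\}\\
8,\ 13&\{8,12\},\ \{11,13\}&\{7,13\},\ \{4,8\}\\
13,\ 10&\{7,13\},\ \{10,16\}&\{10,12\},\ \{11,13\}
\end{array}
\]
By translation, any two consecutive sites of the cyclic sequence $3,8,13,10,15,20,17,1,6$ form a directed $2$-cycle. Each site lies on two of these nine cycles, so at least five sites are needed to meet them all. For $n\ge21$, Proposition~\ref{prop:blowup} with $f=5$ and $k\ge(n-20)/9$ gives
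\[
\diam(\F_n)\ge n+5\Bigl(\frac{n-20}{9}-18\Bigr)-24>\frac{14}{9}n-126 .
\]
For $n\le20$, the last expression is negative.
\end{proof}

\section{Proofs of Propositions~\ref{prop:sweep} and~\ref{prop:blowup}}\label{sec:proofs}

\subsection{Upper Bound}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
Order the gaps by increasing $r_g$, putting the shorter span $I_g$ first in case of a tie. This is a linear order $\prec$, since the bases of $\W'$ are distinct. We claim that
\begin{equation}\label{eq:order}
\text{if } h\prec g,\text{ then none of } l_g,\ g,\ r_g \text{ lies in } I_h .
\end{equation}
First, $r_g\ge r_h$. Next, $l_g\in I_h$ would force $l_h<l_g<r_h<r_g$, and two bases would cross. Finally, suppose that $g\in I_h$. Then $I_h\subseteq I_g$, as $l_g,r_g\notin I_h$. So the legs $gr_g$ and $hl_h$ cross if $g<h$, and the legs $gl_g$ and $hr_h$ cross if $h<g$. This proves~\eqref{eq:order}.

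It remains to treat the gaps in such an order that no long leg $gx$ of $\W$ crosses the wedge of $\W'$ at a gap $h$ treated before $g$.
\begin{description}
\item[Type right.] Follow $\prec$. Then $h\prec g$, so $g\notin I_h$ by~\eqref{eq:order}. Also $x\notin I_h$, since $x\ge r_g\ge r_h$. A chord with no endpoint in $I_h$ cannot cross the wedge $l_h,h,r_h$.
\item[Type middle.] Follow $\prec$ backwards. Then $g\prec h$, so by~\eqref{eq:order} the wedge $l_h,h,r_h$ has no vertex in $I_g$. It cannot cross $gx$, which has both endpoints in $I_g$.
\item[Type left.] This is the mirror image of type right.\qedhere
\end{description}
\end{proof}

\subsection{Lower Bound}

The following is the blow-up argument of~\cite[Section~4.2]{BKUV}, adapted to patterns.

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
Replace each site $g$ by a block $V_g$ of at least $k$ consecutive points, so that there are $n$ points in total. Replace each chord from $g$ to a hub by the \emph{fan} of all edges from $V_g$ to that hub, in the same color. Each color forms a non-crossing forest with $n-q$ edges. Extend the red forest to a tree $T$ and the blue forest to a tree $T'$, each within a triangulation containing it. Consider any flip sequence from $T$ to $T'$. Call a site \emph{bare} if some tree of the sequence contains no edge of its two fans.

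\emph{Every directed cycle contains a bare site.} The red edges of a site on the cycle cross the blue edges of its successor, so they are all absent from $T'$. Consider the first tree in which some site $h$ of the cycle has no red edge. A flip removes only one edge, so the predecessor of $h$ still has a red edge in this tree. That edge crosses every blue edge of $h$, and thus $h$ is bare.

We can therefore choose $f$ bare sites. For each chosen site $g$, take a tree of the sequence that avoids both fans of $g$, and let $R_g$ be its smallest subtree containing $V_g$.

\emph{The tree $R_g$ contains at most one edge of each of the other $2m-2$ fans.} Suppose that it contains two edges $xu$ and $xv$ of a fan with hub $x$. As $u$ and $v$ lie in a common block other than $V_g$, one of these edges, say $xu$, separates the remaining point $v$ from $V_g$. The component of $v$ in $R_g-xv$ avoids $x$ and $u$ and does not cross $xu$. Hence it misses $V_g$, contradicting the minimality of $R_g$.

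The union of the $f$ trees $R_g$ has at least $fk$ vertices and at most $f$ components. So it has at least $f(k-1)$ edges, of which at least $f(k-2m)$ belong to no fan. Counting the fans as well, at least $2(n-q)+f(k-2m)$ different edges occur in the sequence. Only $n-1$ are present at the start, and each flip adds one. Thus there are at least $n+f(k-2m)-2q$ flips.
\end{proof}

This completes the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Keeping Common Edges and Recovering Conflict Graphs}\label{sec:refine}

In~\cite{BKUV}, the main theorems are deduced from two finer statements. Both follow quickly from the tools above.

\begin{theorem}[{\cite[Section~5]{BKUV}}]
Let $T,T'$ be trees on $n\ge3$ points with $b$ common boundary edges, and let $d=|T\setminus T'|$. Then $T$ can be turned into $T'$ by at most $\frac53d+\frac23b-\frac43$ flips, none of which removes a common edge.
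\end{theorem}

\begin{proof}
Suppose first that all common edges are boundary edges, so that $n-1=d+b$. Use the sequence from the proof of Theorem~\ref{thm:upper}. As $1n\notin T$, each common edge joins some $i$ to $i+1$. In both systems it is the base of the wedge $i,i+\frac12,i+1$, which is never changed. The sequence therefore has length at most $\frac23(n-3)+d=\frac53d+\frac23b-\frac43$.

In general, cut the convex hull along the $s$ other common edges, as in~\cite{BKUV}. Both trees induce trees on each of the $s+1$ pieces, and we treat the pieces in turn by the first case. Each cut edge is a common boundary edge of two pieces. The total is at most $\frac53d+\frac23(b+2s)-\frac43(s+1)$, which is the claimed bound.
\end{proof}

For the second statement, take wedge systems of $T$ and $T'$. Call a gap a site if its two wedges differ and each has exactly one long leg. Color these legs red for $T$ and blue for $T'$, and take $P$ as the set of hubs. Let $H$ be the resulting conflict graph, which may be empty.

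This is the graph $H(T,T')$ of~\cite{BKUV}. Indeed, by~\eqref{eq:order} the base at a gap is the shortest tree edge whose span contains that gap. Moreover, two wedges at distinct gaps cross exactly when their bases cross, or their spans are nested and the inner one contains both gaps. These are the conflicts listed in~\cite{BKUV}. Write $\ac(H)$ for the largest size of a vertex set inducing no directed cycle.

\begin{theorem}[{\cite[Section~2]{BKUV}}]
Let $m=|V(H)|$. Put $\gamma=2-\ac(H)/m$ if $m\ge1$, and $\gamma=\frac32$ if $m=0$.
\begin{enumerate}
\item[(i)] We have $\dist(T,T')\le\max\{\frac32,\gamma\}\,(n-1)$.
\item[(ii)] If $m\ge1$, then $\diam(\F_N)\ge\gamma N-c$ for all $N\ge1$, where $c$ depends only on $T$ and $T'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from Proposition~\ref{prop:blowup} with $f=m-\ac(H)$.

For (i), let $Y$ be a largest acyclic set, and leave all gaps with two equal wedges untouched. At each other gap outside $Y$, make both legs short. Then insert the target wedges at $Y$ in topological order, and finally insert the remaining target wedges. No two legs ever cross. The sites cost $2m-\ac(H)=\gamma m$ flips. Any other gap, with $a$ long legs in its two wedges together, costs no flip if $a=0$, at most one if $a\le2$, and at most two in any case. So it costs at most $(a+1)/2$. By Lemma~\ref{lem:count}, the values $a$ of these $n-1-m$ gaps sum to at most $2(n-1-m)$. Hence $\dist(T,T')\le\gamma m+\frac32(n-1-m)$.
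\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

The limit of $\diam(\F_n)/n$ exists~\cite{BKUV} and lies between $\frac{11}{7}$~\cite{BDKUV} and $\frac53$. Its value remains open. In our proof, the constant $\frac53$ comes from choosing the best of three sweeps, and all three orders are read off the target tree alone. Can an order that depends on both trees always keep a fraction $\frac13+\varepsilon$ of the long legs, for some fixed $\varepsilon>0$? A positive answer would improve the leading constant in Theorem~\ref{thm:upper}.

\end{document}
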